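# Critical amplitudes of the Baxter–Wu model from three-particle form factors and two-sided bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The susceptibility amplitudes of the Baxter–Wu model are known from fits to Monte Carlo data. Their universal ratios are also known from a two-particle form-factor approximation whose error has not been controlled. We bound these quantities from both sides within the scaling field theory. All states below the four-particle threshold are summed explicitly. The omitted states are bounded below by sum rules and above by a short-distance correlation inequality. We obtain $0.26945<\Gamma_+<0.26967$, $0.06859<\Gamma_-<0.06920$, and $3.894<\Gamma_+/\Gamma_-<3.932$. The last interval excludes the reference value $4.013$ of the four-state Potts universality class, mainly because of a three-particle term of about $2\%$. We also show that the magnetic and polarization susceptibility amplitudes have the ratio $9/8$, and that a recently fitted correction coefficient of the polarization is zero.

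## I. Introduction

Close to a continuous transition, the susceptibility diverges with the same exponent on both sides of $T_c$, but with different amplitudes $\Gamma_\pm$. The ratio $R_\chi=\Gamma_+/\Gamma_-$ is universal. So are the combinations $R_C^\pm$ of the susceptibility, specific-heat, and magnetization amplitudes [1]. These numbers involve integrated off-critical correlation functions and are rarely known exactly.

For the four-state Potts class, Delfino and Cardy [2] truncated the form-factor series at two particles. They found $R_\chi=4.013$, $R_C^+=0.0204$, and $R_C^-=0.00508$. Delfino and Grinza [3] obtained $R_\chi=4.02$ at the same order. Tests on the Potts model itself suffer from logarithmic corrections, which the Baxter–Wu (BW) model [4] lacks. For that model, Shchur and Janke [5] reported $R_\chi=3.9(1)$ and $\Gamma_-=0.0681(1)$. Mozolenko, Pilé, and Shchur [6] recently obtained $R_\chi=3.99(12)$, $\Gamma_+=0.2703(84)$, and $\Gamma_-=0.0677(41)$. They also fitted a polarization correction coefficient $P_1=-0.2343(90)$.

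Here we replace the estimates by intervals. We first extend the form-factor series to all states with a threshold below four times the lightest mass. We then bound the sum of all remaining states. Form-factor series have long been matched to truncated short-distance expansions [7]. Our short-distance input is instead an inequality, which lets us control the remainder. The half-widths of the resulting intervals are 6 to 76 times smaller than the uncertainties of Ref. [6].

As in Refs. [2,3], we take as given the identification of the scaling limit and its exact bootstrap solution. The bounds are derived within that framework. We do not prove that the lattice model converges to it.

Section II expresses the amplitudes through two universal integrals. Section III gives the form factors, and Sec. IV derives the bounds. Section V presents the results and compares them with earlier work. Section VI is a summary.

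## II. Model, observables, and exact results

### A. Hamiltonian and response functions

Ising spins on the $N$ sites of a triangular lattice have the energy $\mathcal H=-\sum_{\rm faces}\sigma_i\sigma_j\sigma_k$. The transition is at $T_c=2/\ell$, where $\ell=\ln(1+\sqrt2)$, and we write $\tau=1-T_c/T$.

Let $m_a$ be the total spin on sublattice $a=1,2,3$, divided by $N$, and let $m_s=(3\sum_a m_a^2)^{1/2}$. The polarization $p_s$ is built in the same way from nearest-neighbour products and equals one in the ground states. In the conventions of Ref. [6],

$$T\chi_+=\tfrac13N\langle m_s^2\rangle,\qquad T\chi_-=N\operatorname{Var}m_s,\qquad T\chi_-^{(p)}=N\operatorname{Var}p_s. \tag{1}$$

These diverge as $|\tau|^{-7/6}$, with amplitudes $\Gamma_+$, $\Gamma_-$, and $\Gamma_-^{(p)}$. The amplitudes in $C\simeq A_0|\tau|^{-2/3}$, $m_s\simeq B_0|\tau|^{1/12}$, and $p_s\simeq P_0|\tau|^{1/12}$ are [8,9]

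$$A_0=\tfrac29\ell^{4/3},\qquad B_0=2^{3/8}\ell^{1/12},\qquad P_0=\tfrac{2\sqrt2}{3}B_0. \tag{2}$$

We define $R_C^\pm=\tfrac23A_0\Gamma_\pm/B_0^2$.

### B. Scaling field theory

The scaling limit is the sine-Gordon theory at the four-state Potts point of the Ashkin–Teller line [3]. Its action is

$$\mathcal A=\int d^2x\Big[\frac{(\nabla\Phi)^2}{4\pi}-2z\cos\Phi\Big], \tag{3}$$

with the normalization $\langle e^{i\alpha\Phi(r)}e^{-i\alpha\Phi(0)}\rangle\simeq r^{-\alpha^2}$ as $r\to0$. There are three light particles $a=1,2,3$ of mass $M$ and one particle $H$ of mass $\sqrt3M$. The value of $\ln Z$ per unit area is [10]

$$\mathcal P=\frac{M^2}{4\sqrt3}\propto z^{4/3}. \tag{4}$$

We need the fields

$$\varepsilon=\frac{\cos\Phi}{\langle\cos\Phi\rangle},\qquad \hat\sigma_3=\frac{\sin(\Phi/2)}{\mathcal G},\qquad \mu_3=\frac{\cos(\Phi/2)}{\mathcal G},\qquad \mathcal G=\langle\cos(\Phi/2)\rangle .$$

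A spin on sublattice 3 scales to $B_0|\tau|^{1/12}\hat\sigma_3$ above $T_c$ and to $B_0|\tau|^{1/12}\mu_3$ in the ferromagnetic state below $T_c$. The prefactors agree because reversing $\tau$ amounts to shifting $\Phi$ by $\pi$. The other sublattices follow by permuting the light particles. We write $\bar\mu=(\mu_1+\mu_2+\mu_3)/3$.

For $M=1$, the Lukyanov–Zamolodchikov formula [10] reads

$$\ln\mathcal G=\frac18\ln\frac{\sqrt\pi\,\Gamma(2/3)}{2\Gamma(1/6)}+\int_0^\infty\frac{dt}{t}\Big[\frac{\sinh(t/4)}{2\sinh t\cosh(3t/4)}-\frac{e^{-2t}}8\Big]=-0.0080701. \tag{5}$$

To evaluate it, note that the hyperbolic fraction is $1/[y(y+2)(y-1)]$ with $y=2\cosh(t/2)$. Partial fractions reduce the integral to $-\frac12L_{-4}'(0)+\frac16\eta'(-1)+L_{-3}'(0)+\frac1{36}\ln2=0.1837256$, in terms of Dirichlet $L$ and eta functions.

### C. Amplitudes as universal integrals

Define $(O,O')=M^2\int d^2r\,\langle O(r)O'(0)\rangle_c$, and

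$$I_+=(\hat\sigma_3,\hat\sigma_3),\qquad I_-=\sum_a(\mu_3,\mu_a)=3(\bar\mu,\bar\mu). \tag{6}$$

By Eq. (1), $T\chi_+$ is the spin correlation summed over one sublattice. In the ferromagnetic state, $\delta m_s=\sum_a\delta m_a$ to first order. Hence $T\chi_-$ is the connected correlation summed over all three sublattices. If $v$ is the area per site, it follows that $T\chi_\pm\simeq B_0^2|\tau|^{1/6}I_\pm/(3vM^2)$.

The singular part of $N^{-1}\ln Z$ equals both $v\mathcal P$ and $\frac94A_0|\tau|^{4/3}$. Therefore $vM^2=2\sqrt3\,(\ell|\tau|)^{4/3}$, and

$$\Gamma_\pm=\frac{2^{3/4}\ell^{-7/6}}{6\sqrt3}I_\pm=0.187517\,I_\pm,\qquad R_C^\pm=\frac{2I_\pm}{81\sqrt3},\qquad R_\chi=\frac{I_+}{I_-}. \tag{7}$$

A product of neighbouring spins on two sublattices transforms like a spin on the third. It therefore scales to the same field, with $P_0$ in place of $B_0$. This gives

$$\Gamma_-/\Gamma_-^{(p)}=(B_0/P_0)^2=9/8. \tag{8}$$

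It remains to bound $I_\pm$. From now on $M=1$.

## III. Form factors below the four-particle threshold

### A. Building blocks

A form factor is a matrix element between the vacuum and a state with rapidities $\theta_i$. We use the standard bootstrap equations [11], with the following data [2,3].

- Exchanging equal light particles gives the factor $S(\theta)=(\sinh\theta+i\sqrt3/2)/(\sinh\theta-i\sqrt3/2)$. Unequal light particles give $-S$.
- Continuing a rapidity by $2\pi i$ gives a cyclic permutation and a sign $\omega$. Here $\omega=-1$ for particles 1 and 2 with the field $\mu_3$, and $\omega=1$ in the other cases used below.
- At $\theta_{12}=i\pi$, one has $-i\operatorname{Res}F_{aab}=(1-\omega S_{ab})F_b$.
- The fusions $aa\to H$ at $i\pi/3$ and $12\to3$ at $2\pi i/3$ give $-i\operatorname{Res}F=gF_{\rm fused}$, with $g^2=2\sqrt3$. There is also a fusion $aH\to a$ at $5\pi i/6$.

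For a field of dimension $x$, form factors grow at most as $e^{x|\theta_i|/2}$ [12]. Our fields have $x\le1/2$, and only integer powers of $e^{\theta_i/2}$ occur. Their form factors are thus bounded at large rapidity.

Let $R(\theta)$ be the two-breather function of Ref. [13], with the sign of its argument reversed. It obeys $R(\theta)=S(\theta)R(-\theta)=R(2\pi i-\theta)$ and tends to one at infinity. For $0\le\operatorname{Im}\theta\le\pi$, its only zero is at $0$ and its only pole is at $i\pi/3$. Define

$$\tilde R(\theta)=\frac{iR(\theta)}{2\sinh(\theta/2)}\,\frac{2\cosh\theta-1}{2\cosh\theta+1},\qquad R^H(\theta)=\frac{R(\theta+\frac{i\pi}6)R(\theta-\frac{i\pi}6)}{2\cosh\theta+\sqrt3},$$

$$f=\exp\Big[-\frac1\pi\int_0^{\pi/3}\frac{t\,dt}{\sin t}\Big]=0.7009342,\qquad h=-\sqrt{f^3/3}.$$

Then $R(i\pi)=2/(\sqrt3f)$ [13]. Comparing periodicity, zeros, poles, and asymptotics gives

$$R(\theta)R(\theta+i\pi)=\frac{\sinh\theta}{\sinh\theta-i\sqrt3/2},\qquad \tilde R(\theta+\tfrac{i\pi}3)\tilde R(\theta-\tfrac{i\pi}3)=-\frac{R(\theta)}{2\cosh\theta+2},$$

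$$\tilde R(\theta+\tfrac{i\pi}6)\tilde R(\theta-\tfrac{i\pi}6)=-R^H(\theta). \tag{9}$$

It follows that $-i\operatorname{Res}_{i\pi/3}R=g\sqrt{f/3}$ and $-i\operatorname{Res}_{2\pi i/3}\tilde R=g/\sqrt{3f}$.

### B. Solution of the residue equations

Let $s$ be the squared invariant mass of a state, and let $R_{ij}=R(\theta_{ij})$. Put

$$u=2\cosh\frac{\theta_{12}}2,\qquad X=2\cosh\Big(\theta_3-\frac{\theta_1+\theta_2}2\Big),$$

$$Q=X^2+3\sqrt3uX+4u^2+2,\qquad Q'=X^2+\Big(2\sqrt3u+\frac{3\sqrt3}u\Big)X+u^2+11 .$$

Up to the exchange of species 1 and 2, the following lists contain every state allowed by symmetry with a threshold below 4. For $\hat\sigma_3$,

$$\begin{aligned}
&F_3=\sqrt f,\qquad F_{12}=\sqrt3f\tilde R,\qquad F_{3H}=\sqrt f\,h\,(2\cosh\theta+2\sqrt3)R^H,\\
&F_{333}=-f^{3/2}\frac{s+2}{s-1}R_{12}R_{13}R_{23},\qquad F_{113}=\sqrt3f^{3/2}\frac{X+2u}{u}R_{12}\tilde R_{13}\tilde R_{23},\\
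&F_{12H}=\sqrt3fh\,Q\,\tilde R_{12}R^H_{13}R^H_{23}.
\end{aligned} \tag{10}$$

For $\mu_3$,

$$\begin{aligned}
&F_H=h,\qquad F_{33}=-fR,\qquad F_{11}=-\sqrt3fR/u,\\
&F_{HH}=-h^2(2\cosh\theta+7)R\tilde R^2,\qquad F_{123}=\sqrt3f^{3/2}(X+2u)\tilde R_{12}\tilde R_{13}\tilde R_{23},\\
&F_{33H}=-fh\,Q'R_{12}R^H_{13}R^H_{23},\qquad F_{11H}=-\sqrt3fh\,\frac Qu\,R_{12}R^H_{13}R^H_{23}.
\end{aligned} \tag{11}$$

For $\varepsilon$,

$$\begin{aligned}
&F_H=3h,\qquad F_{aa}=-3fR,\qquad F_{HH}=-9h^2(2\cosh\theta+3)R\tilde R^2,\\
&F_{123}=(3f)^{3/2}s\,\tilde R_{12}\tilde R_{13}\tilde R_{23},\qquad F_{aaH}=-9fh\,s\Big(1+\frac X{\sqrt3u}\Big)R_{12}R^H_{13}R^H_{23}.
\end{aligned} \tag{12}$$

One- and two-particle form factors were treated in Refs. [2,3], and general integral representations are given in Refs. [11,13]. The closed forms above are obtained as follows.

For $n\le4$ particles of species 3, the normalized field $e^{i\alpha\Phi}$ has the form factors $(\pm i\sqrt{kf})^nY_n\prod_{i<j}R_{ij}$, with $k=4\sin^2(\pi\alpha/3)$ [13]. Here

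$$Y_1=Y_2=1,\qquad Y_3=1+\frac{3e_3}{k\prod_{i<j}(x_i+x_j)},\qquad Y_4=1+\frac{3(e_1^2e_4+e_3^2)}{k\prod_{i<j}(x_i+x_j)},$$

where $e_j$ are the elementary symmetric polynomials in $x_i=e^{\theta_i}$. Taking $k=1$ or $3$ and fusing $33\to H$ gives every entry that contains only 3 and $H$. Permutation symmetry extends the result for $\varepsilon$ to $aa$ and $aaH$. The constants in $F_{11}$ and $F_{12}$ are fixed by the residues at $i\pi$ and $2\pi i/3$.

Five entries remain. Divide each by its three pair functions. By exchange symmetry and parity, the quotient is a polynomial in $u$ and $X$, divided by $u$ if the first two particles are equal. Both $u$ and $X$ change sign under $\theta_1\to\theta_1+2\pi i$. The sign $\omega$ therefore fixes the parity of the polynomial, and boundedness limits its degree. Equation (9) then determines the coefficients.

1. **$F_{123}$ of $\mu_3$.** The polynomial is a combination of $X$ and $u$. At $u=1$ it must be proportional to $X+2$ to reproduce $F_{33}$. This residue fixes both coefficients.
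2. **$F_{123}$ of $\varepsilon$.** Full permutation symmetry allows only $1$ and $s$. At $u=1$ we have $s=X+2$, so the same residue excludes the constant.
3. **$F_{113}$.** The polynomial is a combination of $X$ and $u$. The residue at $u=\sqrt3$ must give $F_{3H}$, which requires $X+2\sqrt3$.
4. **$F_{11H}$.** The allowed monomials are $1,u^2,uX,X^2$. The residue at $u=\sqrt3$ must give $F_{HH}$, which requires $Q=(X+2)(X+7)$. The residue at $u=0$ requires $Q=X^2+2$. These conditions fix all four coefficients.
5. **$F_{12H}$.** The same monomials are allowed. Fusion to $F_{3H}$ requires $Q=(X+\sqrt3)(X+2\sqrt3)$ at $u=1$, which leaves a multiple of $u^2-1$ free. For the fusion $2H\to2$, set $(\theta_1,\theta_2,\theta_3)=(\theta,2\pi i/3,-i\pi/6)$ and read the coupling from $F_{3H}$. This requires $Q=2\sqrt3\cosh(\theta-i\pi/6)+3$ and fixes the last coefficient.

### C. Spectral sums and quadrature

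A state of $n$ particles contributes to $\langle O(r)O'(0)\rangle_c$ the term

$$\frac1{\prod_bn_b!}\int\frac{d^{n-1}\theta}{(2\pi)^{n-1}}\,F^O\,\overline{F^{O'}}\;\frac{K_0(r\sqrt s)}\pi . \tag{13}$$

The integral runs over rapidity differences, and $n_b$ counts the particles of species $b$. For $(O,O')$, the last factor is replaced by $2/s$.

The logarithmic derivative of $R$ is fixed by its poles and by $R(\theta+2\pi i)=R(\theta)/S(\theta)$. Integrating it gives, with $c=\cosh\theta$ and $\theta\ge0$,

$$\varrho\equiv|R|^2=\frac{(c-1)(c+\frac12)^{1/3}}{(c-\frac12)^{4/3}}\exp\Big[-\frac{\sqrt3}\pi\int_\theta^\infty\frac{t\cosh t\,dt}{\cosh^2t-\frac14}\Big]. \tag{14}$$

The exponent equals $-(2\sqrt3/\pi)\sum_j\pm(\theta/j+1/j^2)e^{-j\theta}$, summed over positive $j\equiv\pm1\pmod6$. Table I lists $\varrho$, $\tilde\varrho=|\tilde R|^2$, and $\varrho_H=|R^H|^2=|\varrho(\theta+i\pi/6)|^2/(2c+\sqrt3)^2$. As an example, the largest three-particle term is

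$$I_-^{[123]}=\frac{f^3}{2\pi^2}\int d\theta_{12}\,d\theta_{23}\,\frac{\tilde\varrho_{12}\tilde\varrho_{13}\tilde\varrho_{23}}s\Big[\sum_{i<j}\Big(u_{ij}+\frac{s-1}{u_{ij}}\Big)\Big]^2, \tag{15}$$

where $u_{ij}=2\cosh(\theta_{ij}/2)$ and $s=1+u_{12}u_{13}u_{23}$.

**Table I.** Squared moduli of the pair functions.

| $\theta$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $\varrho$ | 0 | 0.289890 | 0.591608 | 0.786526 | 0.897988 | 0.954190 | 0.980230 |
| $10^2\tilde\varrho$ | 5.45899 | 6.95672 | 6.27340 | 3.55501 | 1.58613 | 0.63435 | 0.24177 |
| $10^3\varrho_H$ | 2.1360 | 5.7128 | 4.4736 | 1.3448 | 0.25875 | 0.04074 | 0.005876 |

The integrands are analytic near the real axis and decay exponentially. We therefore use the trapezoidal rule with unit step, which can be carried out by hand. By Poisson summation, a pole at distance $d$ from the real axis causes an error proportional to $e^{-2\pi d}$.

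The nearest poles are those of $aa\to H$, at $d=\pi/3$. Their residues are the integrands of the fused states, so their effect can be added explicitly. With $\lambda=(e^{2\pi^2/3}-1)^{-1}=0.001390$, we add:

- $3\lambda$ times the $H$ term to the $aa$ sum;
- $3\lambda$ times the $3H$ term to the $aa3$ sum;
- $6\lambda$ times the $HH$ term to the $aaH$ sum.

All other singularities carry a factor $e^{-4\pi^2/3}\approx2\times10^{-6}$ or smaller. The largest effect on $I_\pm$ comes from $12\to3$. It is $2e^{-4\pi^2/3}$ times the one-particle term and is also included.

## IV. Two bounds on the omitted states

Let the subscript $<$ denote the states of Sec. III and $>$ all the others. Write $I_\pm=I_{\pm,<}+\Delta_\pm$. Every omitted state has $s\ge16$. By Eq. (13), $(\cdot,\cdot)_>$ is a positive semidefinite form, so $\Delta_\pm\ge0$.

### A. Lower bound from sum rules

The expectation value of a field of dimension $x$ scales as $z^{2x/3}$. Differentiate it with respect to $z$ and use $2z\langle\cos\Phi\rangle=4\mathcal P/3$. For $x=1/8$ and $x=1/2$ this gives the sum rules [14]

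$$(\varepsilon,\bar\mu)=\sqrt3/4,\qquad(\varepsilon,\varepsilon)=\sqrt3. \tag{16}$$

The Cauchy–Schwarz inequality, applied to the omitted states alone, yields

$$\Delta_-\ge\frac{3\,[\sqrt3/4-(\varepsilon,\bar\mu)_<]^2}{\sqrt3-(\varepsilon,\varepsilon)_<}. \tag{17}$$

### B. A correlation inequality

Let $W(r)=\langle e^{i\Phi(0)/2}e^{-i\Phi(r)/2}\rangle$. The sum of the correlators of the two phases is

$$G(r)\equiv\langle\hat\sigma_3(r)\hat\sigma_3(0)\rangle+\langle\mu_3(r)\mu_3(0)\rangle_c=\mathcal G^{-2}W(r)-1.$$

We show that, for every $r$,

$$G(r)+1\le U(r)\equiv\mathcal G^{-2}\Big(\frac{\kappa e^{\gamma_E}}2\Big)^{1/4}\exp\Big[\frac{K_0(\kappa r)}4+br^2\Big], \tag{18}$$

where $\gamma_E$ is Euler's constant and

$$\kappa^2=\frac{8\pi\mathcal P}3=\frac{2\pi}{3\sqrt3},\qquad b=\frac{\kappa^2}{32}\Big(4\ln2+\frac32\ln3+\frac\pi{2\sqrt3}-5\Big)=0.012372 .$$

The derivation combines the complex translation of McBryan and Spencer [15] with the chessboard estimate [16] and the exact free energy (4).

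Regularize Eq. (3) on a periodic square lattice, with a small mass term that is removed at the end. Shift the contours by $\Phi\to\Phi+i\psi$, with $\psi$ real, and bound the integrand by its modulus. Since $\operatorname{Re}\cos(\Phi+i\psi)=\cosh\psi\cos\Phi$, the bare correlator obeys

$$W\le\exp\Big[-\frac{\psi(0)-\psi(r)}2+\int\frac{(\nabla\psi)^2}{4\pi}\Big]\frac{Z[z\cosh\psi]}{Z[z]}. \tag{19}$$

The numerator is the partition function with a position-dependent coupling. The nearest-neighbour Gaussian measure is reflection positive, so the chessboard estimate applies. It bounds the expectation of a product of positive single-site factors by the geometric mean of the expectations in which one factor is repeated on all sites. In infinite volume and in the continuum limit, Eq. (4) then gives

$$\frac{Z[z\cosh\psi]}{Z[z]}\le\exp\Big[\mathcal P\int(\cosh^{4/3}\psi-1)\Big]. \tag{20}$$

Choose $\psi(x)=\frac12[D(x)-D(x-r)]$, where $(-\nabla^2+\kappa^2)D=2\pi\delta$. Summation by parts turns the exponent in Eq. (19) into

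$$-\tfrac14[D(0)-D(r)]-\frac{\kappa^2}{4\pi}\int\psi^2 .$$

In the continuum limit $D(r)\to K_0(\kappa r)$. The normalization below Eq. (3) replaces $e^{-D(0)/4}$ by $(\kappa e^{\gamma_E}/2)^{1/4}$. Near the two insertions, $\cosh^{4/3}\psi$ diverges only as the distance to the power $-2/3$, which is integrable. Since $\kappa^2/4\pi=2\mathcal P/3$, the remaining terms combine into

$$\mathcal P\int V(\psi),\qquad V(\psi)=\cosh^{4/3}\psi-1-\tfrac23\psi^2 .$$

The function $V$ increases with $|\psi|$. From $0<K_1(y)\le1/y$ we get $|\psi(x)|\le\frac12\big|\ln(|x-r|/|x|)\big|$. This bound exceeds a level $t$ on two discs, each of radius $r/(2\sinh2t)$. Integrating over the levels gives

$$\mathcal P\int V(\psi)\le\frac{\kappa^2r^2}4\int_0^\infty\frac{\cosh^{1/3}t\,\sinh t-t}{\sinh^22t}\,dt=br^2 .$$

In the last step, the substitution $y=\cosh^{-2}t$ reduces the first term to a digamma function at $4/3$, and the second term is elementary. Their logarithmic divergences at $t=0$ cancel. This establishes Eq. (18).

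### C. Upper bound on the remainder

The inequality (18) is accurate only at small $r$. That is sufficient, because the omitted states decay at least as fast as $K_0(4r)$. Consider the positive functional

$$\mathcal L[G]=\int_{r<r_0}G\,d^2r+c_0\,G(r_0),\qquad r_0=0.15,\quad c_0=0.4 .$$

It replaces the last factor in Eq. (13) by

$$\frac{2[1-\zeta K_1(\zeta)]}s+\frac{c_0}\pi K_0(\zeta),\qquad\zeta=r_0\sqrt s. \tag{21}$$

This weight is at least $2/s$ whenever $c_0\ge2\pi r_0K_1(\zeta)/[\sqrt sK_0(\zeta)]$. The right side decreases with $s$, because $K_0$ is log-convex, and equals $0.3948$ at $s=16$. The condition therefore holds for every omitted state.

By convexity and permutation symmetry, $(\mu_3,\mu_3)_>\ge(\bar\mu,\bar\mu)_>=\Delta_-/3$. We conclude that

$$\Delta_++\tfrac13\Delta_-\le\mathcal L[G]_>\le\mathcal L[U-1]-\mathcal L[G]_<. \tag{22}$$

The small-argument series of $K_0$ gives $U(r_0)=1.641599$ and $\int_{r<r_0}(U-1)\,d^2r=0.061586$. Hence $\mathcal L[U-1]=0.318225$.

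## V. Results

### A. Spectral contributions and consistency checks

Table II lists the contributions of all retained states. Table III resolves the three-particle sums into shells $k$, so that they can be checked in parts. For three light particles, $k$ is the largest rapidity difference. For states with an $H$, it is the largest rapidity difference from the $H$.

We summed these shells through $k=10$ and $k=7$, respectively, and continued them using their asymptotic form $(a_0+a_1k)e^{-k}$. The continued tails amount to at most $2\times10^{-5}$ in $I_\pm$ and $\mathcal L[G]$. They are about $10^{-4}$ in $(\varepsilon,\bar\mu)$ and $2\times10^{-3}$ in $(\varepsilon,\varepsilon)$.

**Table II.** Contributions of the states below threshold 4, summed over the species $a$. The last digit is a guard digit.

| State | $I_+$ | $I_-$ | $(\varepsilon,\bar\mu)$ | $(\varepsilon,\varepsilon)$ | $\mathcal L[G]$ |
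|---|---|---|---|---|---|
| $3$ | 1.401868 | | | | 0.220950 |
| $12$ | 0.027239 | | | | 0.016292 |
| $3H$ | 0.004925 | | | | 0.005720 |
| $aa3$ | 0.002741 | | | | 0.003974 |
| $12H$ | 0.000214 | | | | 0.000347 |
| $H$ | | 0.229583 | 0.229583 | 0.6888 | 0.027136 |
| $aa$ | | 0.126503 | 0.176312 | 0.7659 | 0.038057 |
| $123$ | | 0.007611 | 0.018963 | 0.1620 | 0.003652 |
| $HH$ | | 0.000578 | 0.001339 | 0.0095 | 0.000281 |
| $aaH$ | | 0.001054 | 0.003436 | 0.0366 | 0.000636 |
| Total | 1.436987 | 0.365329 | 0.429633 | 1.6628 | 0.317045 |
| Quadrature allowance | 0.00002 | 0.00002 | 0.00003 | 0.0007 | 0.00004 |

**Table III.** Shell sums in units of $10^{-6}$, before the pole corrections.

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | $\ge8$ |
|---|---|---|---|---|---|---|---|---|---|
| $I_+$: $aa3$ | 0 | 186 | 655 | 761 | 538 | 302 | 151 | 71 | 56 |
| $I_+$: $12H$ | 0 | 20 | 65 | 62 | 37 | 18 | 7 | 3 | 2 |
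| $I_-$: $123$ | 102 | 1052 | 2359 | 2146 | 1182 | 496 | 180 | 61 | 30 |
| $I_-$: $aaH$ | 0 | 62 | 264 | 297 | 208 | 116 | 57 | 26 | 19 |
| $(\varepsilon,\bar\mu)$: $123$ | 153 | 1711 | 4563 | 5240 | 3722 | 2011 | 926 | 388 | 248 |
| $(\varepsilon,\bar\mu)$: $aaH$ | 0 | 128 | 675 | 918 | 748 | 473 | 256 | 126 | 101 |
| $\mathcal L$: $123$ and $aa3$ | 25 | 444 | 1548 | 2187 | 1810 | 1003 | 387 | 122 | 76 |
| $\mathcal L$: $aaH$ and $12H$ | 0 | 47 | 231 | 298 | 223 | 114 | 42 | 15 | 11 |

The entries pass three checks.

First, keeping only the states $3$, $12$, $H$, and $aa$ gives $R_\chi=4.013$, $R_C^+=0.0204$, and $R_C^-=0.00508$. These are the values of Ref. [2].

Second, the saturation of the first sum rule in Eq. (16) rises from $93.7\%$ at that order to $99.2\%$.

Third, the difference between the two phases, which the bounds do not use, can be tested independently. First-order conformal perturbation theory gives

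$$\langle\mu_3\mu_3\rangle-\langle\hat\sigma_3\hat\sigma_3\rangle\simeq\frac{r^{1/4}}{\mathcal G^2}\Big[\frac{2\mathcal P}{3z}-4\pi z\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}\,r\Big],$$

with $z=0.094275$ for $M=1$ [10]. Subtracting one and applying $\mathcal L$ gives $-0.17760$. In the last column of Table II, the lower five states minus the upper five give $-0.17752$.

### B. Susceptibility amplitudes and universal ratios

We insert the totals into Eqs. (17) and (22), taking each allowance in the unfavourable direction. This gives

$$\Delta_-\ge\frac{3(0.00335)^2}{0.0700}>0.00048,\qquad \Delta_++\tfrac13\Delta_-\le0.00122 .$$

Together with $\Delta_+\ge0$, these imply our main result,

$$1.43696<I_+<1.43807,\qquad0.36579<I_-<0.36901. \tag{23}$$

Equations (7) and (8) convert it into Table IV.

**Table IV.** Bounds compared with earlier estimates.

| | This work | Ref. [6] | Ref. [5] | Ref. [2] |
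|---|---|---|---|---|
| $\Gamma_+$ | 0.26945–0.26967 | 0.2703(84) | 0.265(5) | |
| $\Gamma_-$ | 0.06859–0.06920 | 0.0677(41) | 0.0681(1) | |
| $\Gamma_-^{(p)}$ | 0.06097–0.06151 | 0.0623(20) | | |
| $R_\chi$ | 3.894–3.932 | 3.99(12) | 3.9(1) | 4.013 |
| $R_C^+$ | 0.020484–0.020501 | 0.02073(37) | 0.0201(5) | 0.0204 |
| $R_C^-$ | 0.005214–0.005261 | 0.00514(17) | 0.00517(7) | 0.00508 |
| $\Gamma_-/\Gamma_-^{(p)}$ | $9/8$ | 1.087(20) | | |

All three two-particle ratios lie outside the intervals. The main cause of the shift in $R_\chi$ and $R_C^-$ is the term (15), which adds $2.1\%$ to $I_-$. In the ordered phase it describes three kinks that lead from one ground state through two others and back.

The value $\Gamma_-=0.0681(1)$ of Ref. [5] is the only entry with a quoted error below our half-width. It lies about five such errors below our lower limit. Positivity of the omitted terms alone already gives $\Gamma_->0.0685$.

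The six estimates of Ref. [6] are compatible with the intervals. Its four Wolff datasets give $R_\chi=3.959$, $3.920$, $3.923$, and $3.965$, all below $4.013$. The combined value $3.99$ is raised by one population-annealing dataset, which gives $4.204$.

### C. Leading correction coefficient of the polarization

Reference [6] fits $p_s|\tau|^{-1/12}=P_0+P_1|\tau|^{2/3}$. The coefficient $P_1$ follows from the product formula that Baxter, Sykes, and Watts inferred from series expansions [9,17], which is also the source of $P_0$:

$$p_s=\prod_{n\ge1}\Big[\frac{(1+q^{4n})(1-q^{3n})}{(1-q^{4n})(1+q^{3n})}\Big]^2,\qquad e^{-2/T}=q^{1/2}\prod_{n\ge1}\frac{(1-q^{8n-7})(1-q^{8n-1})}{(1-q^{8n-5})(1-q^{8n-3})}.$$

We only need to expand this known result at $T_c$, as Joyce did for the magnetization [8]. Jacobi's imaginary transformation, with $w=\exp[\pi^2/(2\ln q)]$, gives

$$p_s=\frac43w^{1/12}\Bigg[\frac{\sum_{n\ge0}w^{2n(n+1)/3}}{\sum_{n\ge0}w^{n(n+1)/2}}\Bigg]^2,\qquad \ell|\tau|=\sum_{n\ge1}\ln\frac{1+\sqrt2w^n+w^{2n}}{1-\sqrt2w^n+w^{2n}}. \tag{24}$$

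The squared bracket is $1-2w+2w^{4/3}+O(w^2)$, and $\ell|\tau|=2\sqrt2(w+w^2)+O(w^3)$. Therefore

$$p_s=P_0|\tau|^{1/12}\Big[1-\frac{25\sqrt2}{48}\,\ell|\tau|+\frac12(\ell|\tau|)^{4/3}+O(\tau^2)\Big]. \tag{25}$$

Thus $P_1=0$, and the leading correction is linear in $|\tau|$.

Equation (24) also explains the fitted value. At the ends of the window of Ref. [6], $|\tau|=0.003$ and $0.05$, it gives $p_s/(P_0|\tau|^{1/12})=0.99824$ and $0.97616$. The corresponding chord of $p_s|\tau|^{-1/12}$ against $|\tau|^{2/3}$ has slope $-0.232$. The reported $-0.2343(90)$ is this effective slope.

### D. Interpretation of the uncertainties

The widths in Table IV come almost entirely from inequalities that cover all omitted states, and they are not statistical errors. The quadrature allowances are margins on the hand evaluation, without interval arithmetic. They are about a hundred times smaller than the width of the interval for $I_-$.

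The true $I_-$ is probably close to its lower limit. Applying Eq. (17) after successively adding the states $aa$, $123$, $HH$, and $aaH$ gives the lower bounds $0.36404$, $0.36543$, $0.36559$, and $0.36582$. This sequence suggests $I_-\approx0.3660$, so that $\Gamma_-\approx0.0686$ and $R_\chi\approx3.93$. These last values are an extrapolation and play no part in the bounds.

## VI. Summary

We reduced the susceptibility amplitudes of the BW model to two universal integrals, summed all states below the four-particle threshold, and bounded the rest from both sides. This determines $\Gamma_+$ and $R_C^+$ to about $\pm0.04\%$. It determines $\Gamma_-$, $\Gamma_-^{(p)}$, $R_C^-$, and $R_\chi$ to within $\pm0.5\%$. The interval $3.894<R_\chi<3.932$ replaces the two-particle value $4.013$ for the four-state Potts class. For the polarization, $\Gamma_-/\Gamma_-^{(p)}=9/8$ and $P_1=0$.

Including the four-particle states would narrow the intervals further. The upper bound needs only reflection positivity, the exact free energy, and one vacuum expectation value. It should therefore extend to the polarization susceptibility elsewhere on the Ashkin–Teller line.

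## Data Availability Statement

No simulations were performed. All new numbers follow from the formulas and quadrature rules given in the text.
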